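\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\CT}{CT}
\newcommand{\Cs}{\widetilde{C}_3}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cat}{\mathrm{Cat}}

\title{A short enumeration of bilaterally symmetric\\ $3$-noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xin and Zhang proved recurrences for the number of bilaterally symmetric
$3$-noncrossing partitions by the kernel method and a {\sc Maple} package
written for the purpose. We give a short proof that can be checked by hand.
The partitions are counted by lattice walks in a cone, and summing over the
endpoint cancels two factors of the Weyl denominator of type $G_2$. What
remains is a coefficient of a cubic polynomial in two Bessel series. As a
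by-product, we obtain single sum formulas with positive terms.
\end{abstract}

\section{Introduction}\label{sec:in}

Let $P$ be a set partition of $[m]=\{1,\dots,m\}$. An \emph{arc} of $P$ is a
pair $(i,j)$ such that $j$ is the next larger element in the block of $i$.
Arcs $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k<j_1<\dots<j_k$ form a
\emph{$k$-crossing}, or simply a \emph{crossing}, and $P$ is
\emph{$k$-noncrossing} if it has no $k$-crossing. Replacing every $i$ by
$m+1-i$ turns $P$ into its mirror image $P^{refl}$. We call $P$
\emph{bilaterally symmetric}, or \emph{bi-symmetric}, when $P^{refl}=P$.

A \emph{vacillating tableau} of length $2m$ is a sequence
$\emptyset=\nu^0,\nu^1,\dots,\nu^{2m}=\emptyset$ of Young diagrams in which
the odd-numbered steps delete at most one square and the even-numbered steps
add at most one square. Chen, Deng, Du, Stanley and Yan \cite{chen} encoded
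partitions by these sequences. We use Krattenthaler's description of the
encoding, which is \cite[Theorems 1 and 2]{kratt} for the triangular shape of
\cite[Section 3]{kratt}. Write $E_r(P)$ for the set of arcs $(i,j)$ of $P$
with $2i\le r\le 2j-2$.

\begin{thm}[\cite{chen,kratt}]\label{t-bij}
For each partition $P$ of $[m]$ and $0\le r\le 2m$ there is a Young diagram
$\nu^r(P)$ such that, for all $k$, the number of squares in its first $k$
columns is the largest size of a union of $k$ crossings contained in
$E_r(P)$. The map $P\mapsto(\nu^0(P),\dots,\nu^{2m}(P))$ is a bijection from
partitions of $[m]$ to vacillating tableaux of length $2m$.
\end{thm}

Starting from this bijection, Bousquet-M\'elou and Xin \cite{bmx} counted
$3$-noncrossing partitions, and Xin and Zhang \cite{xz} counted the
bi-symmetric ones. Some secondary results of \cite{xz}, on walks that end on
an axis, were later reproved by Burrill et al.\ \cite{burrill} and,
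bijectively, by Courtiel et al.\ \cite{courtiel}. Bostan, Tirrell, Westbury
and Zhang \cite{btwz} related the closed walks of \cite{bmx} to the invariant
theory of $G_2$. We know of no second proof of the main result of \cite{xz},
which we now state.

Denote by $\Cs(m)$ the number of bi-symmetric $3$-noncrossing partitions of
$[m]$, and put
\[
a_n=\Cs(2n),\qquad b_n=\Cs(2n+1).
\]

\begin{prop}[Xin and Zhang \cite{xz}]\label{p-main}
We have $a_0=1$, $a_1=2$, $a_2=7$, $b_0=1$, $b_1=3$, and for $n\ge0$,
\begin{gather}
27n(n+2)a_n-3(7n^2+26n+27)a_{n+1}-(7n^2+50n+84)a_{n+2}+(n+5)^2a_{n+3}=0,
\label{e-receven}\\
9(n^2+3n+2)b_n-2(5n^2+30n+43)b_{n+1}+(n+4)(n+5)b_{n+2}=0.\label{e-recodd}
\end{gather}
In terms of $\G_e=\sum_{n\ge0}a_nt^n$ and $\G_o=\sum_{n\ge0}b_nt^n$, this
says that
\begin{multline}\label{e-odeeven}
t^2(t-1)(3t+1)(9t-1)\G_e''+(5t-29t^2-57t^3+81t^4)\G_e'\\
+(4-12t-24t^2)\G_e=4+6t+6t^2,
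\end{multline}
\begin{equation}\label{e-odeodd}
t^2(t-1)(9t-1)\G_o''+(6t-50t^2+36t^3)\G_o'+(6-36t+18t^2)\G_o=6.
\end{equation}
\end{prop}

The proof in \cite{xz} uses the kernel method solution of \cite{bmx} to write
$\G_e$ and $\G_o$ as constant terms of algebraic series. It then builds a
six-step reduction procedure for such constant terms and runs it in
{\sc Maple}. The proof below needs no kernel method, no algebraic series and
no computer, and Theorem~\ref{t-bij} is the only result it quotes. In
Section~\ref{sec:ct} we show that $\Cs(m)$ is the constant term of a Laurent
polynomial. In Section~\ref{sec:bessel} we evaluate this constant term and
deduce Proposition~\ref{p-main}. Single sum formulas are given in
Section~\ref{sec:disc}.

\section{Lattice Walks and a Constant Term Expression}\label{sec:ct}

Identify the Young diagrams of at most two rows with the points of the cone
\[
W=\{(i,j)\in\mathbb{Z}^2: i\ge j\ge0\}.
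\]
By a \emph{walk} we mean a walk in $W$ that starts at $(0,0)$, takes its
odd-numbered steps from $\{(0,0),(-1,0),(0,-1)\}$, and takes its
even-numbered steps from $\{(0,0),(1,0),(0,1)\}$. Let $w_m(i,j)$ count the
walks of $m$ steps that end at $(i,j)$.

We first pass from partitions to walks, as in \cite{xz}. Every crossing of
$P$ lies in some $E_r(P)$, so $P$ is $3$-noncrossing if and only if every
$\nu^r(P)$ has at most two rows. The reflection $(i,j)\mapsto(m+1-j,m+1-i)$
preserves crossings and maps $E_r(P)$ onto $E_{2m-r}(P^{refl})$. Hence, by
Theorem~\ref{t-bij}, $P$ is bi-symmetric if and only if
$\nu^r(P)=\nu^{2m-r}(P)$ for all $r$. Such a tableau is determined by its
first $m$ steps. These can form any walk, since the steps numbered $r$ and
$2m+1-r$ have opposite parities and opposite directions. Therefore
\begin{equation}\label{e-walks}
\Cs(m)=\sum_{(i,j)\in W}w_m(i,j).
\end{equation}

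Now put $U=1+x+y$ and $D=1+x^{-1}+y^{-1}$, and define
\[
R=\Big(1-\frac1y\Big)\Big(1-\frac yx\Big)\Big(1-\frac y{x^2}\Big)
\Big(1-\frac x{y^2}\Big),\qquad
\Delta=\Big(1-\frac1x\Big)\Big(1-\frac1{xy}\Big)R.
\]
The product $\Delta$ is the Weyl denominator of $G_2$. The next lemma is a
form of the reflection principle of Gessel and Zeilberger \cite{gz}; see
\cite{btwz} for its use with closed $G_2$ walks. We prove it directly.

\begin{lem}\label{l-refl}
For $n\ge0$ let $F_{2n+1}=\Delta U^nD^n$ and $F_{2n+2}=\Delta U^{n+1}D^n$.
Then $w_m(i,j)=[x^iy^j]F_m$ for all $m\ge1$ and $(i,j)\in W$.
\end{lem}

\begin{proof}
With $y'=x/y$ we have
\begin{align*}
x^2y\Delta&=(xy)^{-3}(x-1)(y-1)(xy-1)(x^2-y)(y^2-x)(x-y)\\
&=x^{-3}(x-1)(y-1)(y'-1)(xy-1)(xy'-1)(y-y').
\end{align*}
By the first line, $x^2yF_m$ changes sign when $x$ and $y$ are exchanged, so
it contains no monomial $x^ky^k$. The substitution $y\mapsto x/y$ exchanges
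$y$ and $y'$. It sends $U$ to $xD$ and $D$ to $U/x$, and so fixes $UD$. By
the second line it changes the sign of $x^2yF_{2n+1}$, which therefore
contains no monomial $x^ky^0$. Thus
\begin{equation}\label{e-walls}
[x^iy^j]F_m=0\quad\text{if $j=i+1$, or if $j=-1$ and $m$ is odd.}
\end{equation}

We use induction on $m$. Give $x^iy^j$ the weight $3i+2j$. This is
nonnegative on $W$, whereas the nonconstant term in each of the six factors
of $\Delta$ has negative weight. So the only term of $F_1=\Delta$ with
exponent in $W$ is $1$. This agrees with $w_1$, because the first step of a
walk must be $(0,0)$.

Let $(i,j)\in W$. If $m$ is odd, then $F_{m+1}=UF_m$, and $[x^iy^j]F_{m+1}$
is the sum of the coefficients of $F_m$ at $(i,j)$, $(i-1,j)$ and $(i,j-1)$.
If $m$ is even, then $F_{m+1}=DF_m$, and the three points are $(i,j)$,
$(i+1,j)$ and $(i,j+1)$. In both cases, those of the three points that lie
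outside $W$ contribute $0$ by \eqref{e-walls}. The others are exactly the
possible positions of a walk one step before it reaches $(i,j)$. Hence the
sum is $w_{m+1}(i,j)$.
\end{proof}

Write $\CT$ for the constant term in $x$ and $y$. The following cancellation
is the main point of the proof.

\begin{prop}\label{p-ct}
For $n\ge0$ we have $b_n=\CT\,RU^nD^n$ and $a_{n+1}=\CT\,RU^{n+1}D^n$.
\end{prop}

\begin{proof}
Each point of $W$ is uniquely a nonnegative integer combination of $(1,0)$
and $(1,1)$. So in the ring $\mathbb{Z}[[x^{-1},y^{-1}]][x,y]$,
\[
\Delta\sum_{(i,j)\in W}x^{-i}y^{-j}
=\frac{\Delta}{(1-x^{-1})(1-x^{-1}y^{-1})}=R.
\]
Multiply by $U^nD^n$ or by $U^{n+1}D^n$, take constant terms, and apply
Lemma~\ref{l-refl} and \eqref{e-walks}.
\end{proof}

\section{Evaluating the Constant Terms by Bessel Series}\label{sec:bessel}

Bessel series are a standard tool for counting walks in Weyl chambers; see
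\cite{gessel,gm}. We need only two of them. Let $\theta=t\frac{d}{dt}$ and
\[
f=\sum_{k\ge0}\frac{t^k}{k!\,(k+1)!},\qquad g=\theta f,\qquad
h=tf^2-fg-g^2.
\]
Comparing coefficients gives $\theta g=tf-g$. The product rule then gives
\begin{equation}\label{e-rules}
\theta(f+g)=tf,\qquad(\theta+1)h=tf^2,\qquad(\theta+2)(tf^2-g^2)=3tf^2,
\end{equation}
and consequently
\begin{equation}\label{e-fh}
(\theta+1)(fh)=gh+tf^3=(f+g)(tf^2-g^2).
\end{equation}

\begin{prop}\label{p-bessel}
We have
\[
A:=\sum_{n\ge0}\frac{n\,a_n\,t^n}{n!\,(n+1)!}=2fh,\qquad
B:=\sum_{n\ge0}\frac{b_n\,t^n}{n!\,(n+1)!}=f^3.
\]
\end{prop}

\begin{proof}
For $k\in\mathbb{Z}$ let $I_k=\sum z^{p+q}/(p!\,q!)$, summed over all
$p,q\ge0$ with $p-q=k$. Then $I_{-k}=I_k$. With $t=z^2$, comparing
coefficients gives
\begin{equation}\label{e-I}
I_0=f+g,\qquad I_1=zf,\qquad I_2=g,\qquad zI_3=(\theta-1)g=tf-2g.
\end{equation}
Let $\varepsilon\in\{0,1\}$. Expanding $U^{n+\varepsilon}$ and $D^n$ by the
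multinomial theorem, we get
\begin{equation}\label{e-multi}
\CT\,x^{-i}y^{-j}U^{n+\varepsilon}D^n
=n!\,(n+\varepsilon)!\,[z^{2n+\varepsilon}]\,I_iI_jI_{\varepsilon-i-j}.
\end{equation}
Here the three factors record how often we choose $x$ and $x^{-1}$, how often
$y$ and $y^{-1}$, and how often the two $1$'s. We apply \eqref{e-multi} to
the sixteen terms of
\[
R=(1+x^{-1}-y^{-1}-x^{-1}y)(1+x^{-1}y^{-1}-x^{-2}y-xy^{-2}).
\]
The resulting products are listed in Table~\ref{tab}.

\begin{table}[ht]
\[
\begin{array}{r|cccc|cccc}
&\multicolumn{4}{c|}{\varepsilon=0}&\multicolumn{4}{c}{\varepsilon=1}\\
&1&x^{-1}y^{-1}&-x^{-2}y&-xy^{-2}&1&x^{-1}y^{-1}&-x^{-2}y&-xy^{-2}\\ \hline
1        &+000&+112&-211&-121&+001&+111&-210&-120\\
x^{-1}   &+101&+213&-312&-022&+100&+212&-311&-021\\
-y^{-1}  &-011&-123&+202&+132&-010&-122&+201&+131\\
-x^{-1}y &-110&-202&+321&+011&-111&-201&+320&+010
\end{array}
\]
\caption{The contributions of the terms of $R$, where $\pm pqr$ stands for
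$\pm I_pI_qI_r$.}\label{tab}
\end{table}

For $\varepsilon=0$ the entries add up to
$I_0^3-I_0I_2^2-I_1^2I_2+I_1I_2I_3$. By Proposition~\ref{p-ct} and
\eqref{e-I},
\begin{align*}
(\theta+1)B=\sum_{n\ge0}\frac{b_nt^n}{n!^2}
&=(f+g)^3-(f+g)g^2-tf^2g+fg(tf-2g)\\
&=f^3+3f^2g=(\theta+1)f^3.
\end{align*}
For $\varepsilon=1$ they add up to $I_0(2I_0I_1-3I_1I_2+I_2I_3)$. Multiplying
by $z$ and using \eqref{e-fh} as well, we obtain
\begin{align*}
(\theta+1)A=\sum_{n\ge0}\frac{a_{n+1}t^{n+1}}{n!\,(n+1)!}
&=(f+g)\big(2tf(f+g)-3tfg+g(tf-2g)\big)\\
&=2(f+g)(tf^2-g^2)=(\theta+1)(2fh).
\end{align*}
Both formulas follow, since $\theta+1$ is injective on $\mathbb{Q}[[t]]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-main}]
Step 1: Two first order relations. Apply $\theta$ to
$(\theta+3)B=3f^2(f+g)$, and apply $\theta+2$ to
$(\theta+1)A=2(f+g)(tf^2-g^2)$. By \eqref{e-rules} and
Proposition~\ref{p-bessel},
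\begin{align*}
\theta(\theta+3)B&=6fg(f+g)+3tf^3=9tB-3A,\\
3(\theta+2)(\theta+1)A&=6tf(tf^2-g^2)+18tf^2(f+g)=3tA+t(8\theta+18)B.
\end{align*}
Taking coefficients of $t^{n+1}$ shows that, for $n\ge0$,
\begin{align*}
X_n&:=3a_{n+1}+(n+4)b_{n+1}-9(n+2)b_n=0,\\
Y_n&:=3(n+3)a_{n+1}-3na_n-(8n+18)b_n=0.
\end{align*}
Clearly $a_0=b_0=1$. The equations $Y_0=0$, $X_0=0$ and $Y_1=0$ give in turn
$a_1=2$, $b_1=3$ and $a_2=7$.

\smallskip
Step 2: Separate the two sequences. In the combination
\[
(n+4)X_{n+1}-(n+1)X_n-Y_{n+1}
\]
the $a$'s cancel, and what remains is the left-hand side of \eqref{e-recodd}.
In the combination
\[
(n+5)Y_{n+2}-(6n+27)Y_{n+1}-27(n+2)Y_n+(8n+34)X_{n+1}+3(8n+18)X_n
\]
the terms in $b_n$ and in $b_{n+2}$ cancel in pairs, and $b_{n+1}$ has
coefficient
\[
(6n+27)(8n+26)-9(n+3)(8n+34)+3(n+4)(8n+18)=0.
\]
What remains is three times the left-hand side of \eqref{e-receven}. This
proves both recurrences.

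\smallskip
Step 3: Translate to differential equations. The operators on the left of
\eqref{e-odeeven} and \eqref{e-odeodd} send $t^n$ to
\begin{gather*}
(n+2)^2t^n-(7n^2+22n+12)t^{n+1}-3(7n^2+12n+8)t^{n+2}+27n(n+2)t^{n+3},\\
(n+2)(n+3)t^n-2(5n^2+20n+18)t^{n+1}+9(n+1)(n+2)t^{n+2},
\end{gather*}
respectively. So the coefficient of $t^{n+3}$ in \eqref{e-odeeven} is
equation \eqref{e-receven}, and the coefficient of $t^{n+2}$ in
\eqref{e-odeodd} is equation \eqref{e-recodd}. The remaining coefficients
read
\[
4a_0=4,\quad 9a_1-12a_0=6,\quad 16a_2-41a_1-24a_0=6,\quad
6b_0=6,\quad 12b_1-36b_0=0,
\]
and these are equivalent to the initial values.
\end{proof}

\section{Discussion}\label{sec:disc}

Proposition~\ref{p-bessel} also yields explicit formulas. Let
$\Cat_k=\frac1{k+1}\binom{2k}{k}$. Vandermonde's convolution and the identity
$(\theta+1)h=tf^2$ give
\[
tf^2=\sum_{k\ge1}\frac{\Cat_k\,t^k}{(k-1)!\,k!},\qquad
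h=\sum_{k\ge1}\frac{\Cat_k\,t^k}{(k-1)!\,(k+1)!}.
\]
Multiplying by $f$, we find that for $n\ge1$,
\[
\Cs(2n-1)=\frac1n\sum_{k=1}^n\binom n{k-1}\binom nk\Cat_k,\qquad
\Cs(2n)=\frac2n\sum_{k=1}^n\binom n{k-1}\binom{n+1}{k+1}\Cat_k.
\]
For example, $\Cs(7)=1+12+30+14=57$ and $\Cs(8)=5+40+75+28=148$, in agreement
with the values in \cite{xz}. By comparison, Xin and Zhang note that Lagrange
inversion applied to their constant terms leads to a complicated double sum.

The first of these sums, together with its generating function $f^3$, is
known as sequence A103370 of \cite{oeis}. Borwein, Straub and Vignat
\cite{bsv} studied it as the sequence of even moments of the distance after
three uniformly random unit steps in $\mathbb{R}^4$, and gave a three-term
recurrence for these moments. We have not seen it connected with bi-symmetric
partitions before. The coefficient of $\Cat_k$ in this sum is a Narayana
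number, which suggests looking for a bijective proof.

Finally, the cancellation in Proposition~\ref{p-ct} has a simple explanation.
The generators $(1,0)$ and $(1,1)$ of $W$ are the fundamental weights of
$G_2$. Both of them are also positive roots, so each supplies a factor of
$\Delta$. Cancelling only one of these two factors counts, in the same way,
the walks that end on the axis or on the diagonal.

\end{document}
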